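\documentclass[reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm, amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Gibbsian growth and the anisotropic KPZ signature]{Gibbsian growth processes and the anisotropic KPZ signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random growth of Lipschitz height functions in $d\geq 2$ dimensions, when the stationary states are gradient Gibbs measures. For a general class of discrete-time dynamics, not assumed monotone or solvable, we prove that the growth speed $v$, as a function of the slope, satisfies a linear second order system whose coefficients are given by the Hessian of the surface tension. When $d=2$, it follows that $\det D^2v\leq 0$, the `anisotropic KPZ' signature. When $d\geq 3$, the speed is affine wherever it is $C^2$. For continuous-time dynamics with moves of bounded size, we show that a Gibbs stationary state has speed zero, in the absence of phase coexistence.
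\end{abstract}

\maketitle

\section{Introduction}

This article concerns the relation between the stationary states of a randomly growing surface and its speed. On large scales, such a surface is expected to follow a Hamilton-Jacobi equation $\partial_t g = v(\nabla g)$, where $v(\rho)$ is the speed in the stationary state of slope $\rho\in\R^d$. When $d=2$, Wolf \cite{Wolf} predicted two kinds of behavior. If $\det D^2v>0$, the `isotropic' KPZ case, height fluctuations should grow as a power of time. If $\det D^2v\leq 0$, the `anisotropic' case, they should be logarithmic.

Stationary states are known explicitly for several irreversible models in $d=2$. Among them are the Gates-Westcott model \cite{GW}, \cite{PS}, dynamics on interlaced particles and tilings \cite{BF}, \cite{T17}, and domino shuffling \cite{CT19}, \cite{CT21}; see \cite{T18} for a survey. In these examples the stationary states are Gibbs measures of an equilibrium surface, and in each a computation of $v$ shows that $\det D^2v\leq 0$. It is natural to ask whether the first property implies the second.

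The closest result is due to Borodin and Toninelli \cite{BT}. Let $\sigma$ be the surface tension of the equilibrium model. They showed, for smooth $v$ and $\sigma$, that $\det D^2v\leq 0$ if the Hamilton-Jacobi equation preserves the Euler-Lagrange equation of $\sigma$. For dimer models, they showed that this preservation amounts to harmonicity of $v$ in a natural complex structure. Their hypothesis is a macroscopic one. Whether the sign is forced by stationarity of the Gibbs measures alone has, as far as we know, been left open.

Our purpose is to answer this question for a general class of dynamics. Informally, a surface is an integer-valued function $h$ whose increments obey hard constraints, as for tilings, the six-vertex model, or the restricted solid-on-solid model. In one time step, $h$ is replaced by a random $h'$. We ask that the increments $h'(x)-h(x)$ obey a moment bound, and that their mean depends on $h$ in an almost surely continuous way. We also take $\sigma$ strictly convex, and suppose that equilibrium states of the same slope have the same speed. The last two conditions always hold for dimers.

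We prove (Theorem \ref{main}) that, if Gibbs measures are stationary, then for all $p,q\in\R^d$ the speed solves a weak form of
\begin{equation}\label{strong}
\partial_p^2\sigma\,\partial_q^2v+\partial_q^2\sigma\,\partial_p^2v-2\,\partial_p\partial_q\sigma\,\partial_p\partial_qv=0.
\end{equation}
No smoothness of $v$ or $\sigma$ is assumed.

When $d=2$, this is a single elliptic equation. It implies (Theorem \ref{sign}) that $v$ is nowhere strictly convex or strictly concave, so that $\det D^2v\leq0$ wherever $v$ is $C^2$. For dimers, it gives the harmonicity considered in \cite{BT}. When $d\geq3$, the system is overdetermined, and its $C^2$ solutions are affine. In this class, then, the nonlinear Gibbsian growth seen in the plane has no smooth counterpart in higher dimensions.

In continuous time, more can be said. If the moves have bounded size and there is no phase coexistence, a stationary Gibbs measure has speed zero in every dimension $d\geq 2$ (Theorem \ref{zero}). This accounts for the arbitrarily long moves in the tiling dynamics of \cite{BF}, \cite{T17}. It also shows that the stationary states of local deposition models, such as that of Kim and Kosterlitz \cite{KK}, are not Gibbs measures for any finite-range energy with strictly convex surface tension (Corollary \ref{deposition}).

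The proofs do not pass through a hydrodynamic limit, which is not available in this generality. We tilt a stationary Gibbs measure by a weak force, designed to hold the surface in a prescribed shape. Stationarity implies that, in one step, the force cannot do positive work. An entropy bound then allows a `$1$-block' replacement, in the manner of Guo-Papanicolaou-Varadhan \cite{GPV}, which expresses this work in terms of $v$. When the shape is an array of pyramids, the force sits along their edges, and we obtain a mean value property for $v$.

The idea that stationarity ties a macroscopic flux to the thermodynamic entropy appears in the work of T\'oth and Valk\'o \cite{TV} on one-dimensional systems with several conservation laws. The gluing arguments we use follow Cohn-Kenyon-Propp \cite{CKP} and Sheffield \cite{Sh}.

Section \ref{models} defines the models, and Section \ref{results} gives the results, with remarks on their scope. Section \ref{prelim} collects equilibrium estimates. Theorem \ref{main} is proved in Section \ref{outline} from a `work inequality', which is established in Section \ref{work_sect}. Theorems \ref{sign} and \ref{zero} are proved in Sections \ref{sign_sect} and \ref{zero_sect}. One estimate on Gibbs measures is left to the Appendix.

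\tableofcontents

\section{Models}\label{models}

Throughout, $d\geq2$. Let $\V\subset\R^d$ be a locally finite $\Z^d$-periodic set containing $\Z^d$, which is the vertex set of a connected, locally finite, periodic graph. To each of the two orientations $(x,y)$ of every edge, assign an integer $c(x,y)$, in a periodic way. A \emph{height function} is a map $h:\V\to\Z$ such that
$$h(y)-h(x)\leq c(x,y)\quad\text{for all oriented edges }(x,y).$$
We suppose that height functions exist. They are uniformly Lipschitz.

For instance, $\V=\Z^d$ with $c\equiv1$ on nearest-neighbor edges gives the restricted solid-on-solid model. The choice $c(x,x+e_i)=1$, $c(x+e_i,x)=0$ on $\Z^2$ gives the six-vertex model. Dimer coverings of a periodic bipartite planar graph are also of this form, with $\V$ the set of faces (cf. \cite{KOS}).

\subsection{Slopes and patterns}
Let $D(x,y)$ be the least sum of $c$ along a path from $x$ to $y$. Height functions are the integer-valued functions with $h(y)-h(x)\leq D(x,y)$ for all $x,y$. We call $\rho\in\R^d$ an \emph{interior slope} if, for some $\kappa>0$,
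\begin{equation}\label{interior}
D(x,y)\geq \rho\cdot(y-x)+\kappa|y-x|-1/\kappa\quad\text{for all }x,y\in\V.
\end{equation}
Interior slopes form an open convex set, and $\kappa$ can be chosen uniformly on its compact subsets.

Let $\Omega$ be the space of height functions modulo constants, with shifts $(\tau_zh)(x)=h(x+z)$ for $z\in\Z^d$. Fix an integer $r\geq1$ larger than all edge lengths, and code $\eta\in\Omega$ by the symbols
$$\eta(z)=\big(h(z+x)-h(z):x\in\V\cap[0,r]^d\big),\qquad z\in\Z^d.$$
In this way, $\Omega$ is a compact shift space on a finite alphabet.

Let $Q_n=\{0,\ldots,n-1\}^d$. A \emph{pattern} $\omega$ on $Q_n$ is the restriction of some $\eta\in\Omega$ to $Q_n$. It records the heights, modulo a constant, on $\V_n=\V\cap[0,n-1+r]^d$. We write $\lambda[\omega]$ for its probability under a measure $\lambda$. Set also $\nabla h(z)=(h(z+e_i)-h(z))_{i\leq d}$, and define the slope of $\lambda$ by $\s(\lambda)=\lambda(\nabla h(0))$.

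\subsection{Gibbs measures and surface tension}
Let $\Phi$ be a real function of one symbol, and let $H_n(\eta)=\sum_{z\in Q_n}\Phi(\eta(z))$. Since $r$ is arbitrary, this covers all periodic finite-range gradient energies. A measure on $\Omega$ is \emph{Gibbs} if, given the heights outside a finite set, the possible completions have probabilities proportional to $\exp\{-\sum_z\Phi(\eta(z))\}$, the sum being over the affected symbols. The word `ergodic' will refer to the shifts.

For any probability measure $\lambda$ on $\Omega$, let
$$\f_n(\lambda)=\frac1{n^d}\sum_\omega\lambda[\omega]\big(H_n(\omega)+\log\lambda[\omega]\big),$$
where the sum is over patterns on $Q_n$. When $\lambda$ is shift-invariant, its free energy is $\f(\lambda)=\lim_n\f_n(\lambda)=\sup_n\f_n(\lambda)$. The \emph{surface tension} is the convex function
$$\sigma(\rho)=\min\{\f(\lambda):\lambda\text{ shift-invariant},\ \s(\lambda)=\rho\}.$$
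The minimizers, or equilibrium states of slope $\rho$, form a compact convex set $\M_\rho$.

We fix an open convex set $U$ of interior slopes, and assume in the whole article that
\begin{equation}\label{S}\tag{S}
\sigma\text{ is finite and strictly convex on }U.
\end{equation}
For dimer models, and for convex nearest-neighbor energies on $\Z^d$, condition \eqref{S} holds on the set of all interior slopes. In these cases, when $d=2$, each $\M_\rho$ consists of a single ergodic Gibbs measure (cf. \cite{Sh}, \cite{KOS}).

\subsection{Discrete-time dynamics}
Let $P$ be a Markov kernel on height functions, which commutes with the shifts and with the addition of integer constants. It induces a kernel on $\Omega$, also called $P$. Write $h'$ for the state after one step from $h$, and let
$$b(\eta)=E_h[h'(0)-h(0)].$$
We make the following assumptions.
\begin{enumerate}
\item[(G1)] $\sup_{h,x}E_h|h'(x)-h(x)|^{d+1}<\infty$.
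\item[(G2)] For each $\rho\in U$, there is an ergodic Gibbs measure $\mu_\rho$ of slope $\rho$ with $\mu_\rho P=\mu_\rho$. Its speed is $v(\rho)=\mu_\rho(b)$.
\item[(G3)] For each $\rho\in U$ and $\lambda\in\M_\rho$, the function $b$ is continuous at $\lambda$-a.e. point, and $\lambda(b)=v(\rho)$.
\end{enumerate}
We will see that $\mu_\rho\in\M_\rho$. Hence, when the equilibrium state of each slope is unique, (G1) and (G3) hold for every finite-range update rule with bounded increments. Domino shuffling with uniform weights is an example which satisfies all three conditions and has a nonlinear speed.

\subsection{Continuous-time dynamics}
Let $\mathcal F$ be a finite set of finitely supported functions $\phi:\V\to\Z$. For $\phi\in\mathcal F$, let $a_\phi\geq0$ be a continuous function on $\Omega$, which vanishes unless $h+\phi$ is a height function. Consider the generator
\begin{equation}\label{gen}
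Lu(h)=\sum_{z\in\Z^d}\sum_{\phi\in\mathcal F}a_\phi(\tau_z\eta)\big[u(h+\phi(\cdot-z))-u(h)\big].
\end{equation}
A measure $\mu$ is stationary if $\mu(Lu)=0$ for all local functions $u$ on $\Omega$. In this setting, we put $b=L\bar h$, where $\bar h$ is the mean of $h$ over $\V\cap[0,1)^d$, and call $\lambda(b)$ the speed of $\lambda$.

\section{Results}\label{results}

We begin with discrete time. Since $\sigma$ is convex, its second derivatives are measures on $U$, and may be multiplied by continuous functions.

\begin{thm}\label{main}
Assume {\rm (G1)--(G3)}. Then $v$ is continuous on $U$ and, for all $p,q\in\R^d$,
\begin{equation}\label{weak}
\partial_q^2\big(v\,\partial_p^2\sigma\big)+\partial_p^2\big(v\,\partial_q^2\sigma\big)-2\,\partial_p\partial_q\big(v\,\partial_p\partial_q\sigma\big)=0
\end{equation}
in the sense of distributions on $U$. On an open set where $v$ is $C^2$, or where $\sigma$ is $C^\infty$, this is equation \eqref{strong}.
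\end{thm}

\begin{thm}\label{sign}
Assume {\rm (G1)--(G3)}, and let $U'\subset U$ be open and connected.
\begin{enumerate}[\rm (i)]
\item There is no ball in $U$ on which $v$ is strictly convex or strictly concave. In particular, if $d=2$ and $v$ is $C^2$ on $U'$, then $\det D^2v\leq0$ on $U'$.
\item Suppose $d=2$, and that $\sigma$ is real analytic with $D^2\sigma>0$ on $U'$. Then $v$ is real analytic on $U'$. Either $v$ is affine there, or $\det D^2v<0$ outside a discrete subset of $U'$.
\item Suppose $d\geq3$. If $v$ is $C^2$ on $U'$, then it is affine on $U'$. This is the case whenever $\sigma$ is $C^\infty$ with $D^2\sigma>0$ on $U'$.
\end{enumerate}
\end{thm}

In continuous time, stationarity at one slope is enough.

\begin{thm}\label{zero}
Suppose an ergodic Gibbs measure $\mu$ of slope $\rho\in U$ is stationary for \eqref{gen}. Then $\lambda(b)=0$ for some $\lambda\in\M_\rho$. In particular, if the equilibrium state of slope $\rho$ is unique, then $\mu$ has speed zero.
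\end{thm}

We call \eqref{gen} a \emph{deposition model} if its moves raise one height by one unit, with positive rate whenever the result is a height function, and if the sum of $c$ around every cycle is positive. The growth model in \cite{KK} is an example.

\begin{cor}\label{deposition}
No ergodic Gibbs measure with slope in $U$ is stationary for a deposition model.
\end{cor}

\subsection{Remarks}\label{remarks}
\ \vskip .1cm

{\bf 1.} {\it Dimers.} On the set of liquid slopes of a dimer model, $\sigma$ is real analytic and $\det D^2\sigma$ is a positive constant \cite{KOS}. The cofactor matrix of a Hessian is divergence-free, so \eqref{strong} is then the Laplace-Beltrami equation of the metric $D^2\sigma$. Thus, the harmonicity studied in \cite{BT} holds for all dynamics satisfying (G1)--(G3).
\vskip .1cm

{\bf 2.} {\it Geometric meaning.} Equation \eqref{strong} is the classical equation for the vertical component of an infinitesimal bending of the graph of $\sigma$. Part (i) of Theorem \ref{sign} corresponds to the saddle property of such components (cf. \cite{Pog}), and part (iii) to the local rigidity of hypersurfaces of dimension at least three. We give direct proofs, as $\sigma$ need not be smooth.
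\vskip .1cm

{\bf 3.} {\it Dimension one.} The results have no analogue in $d=1$. The totally asymmetric exclusion process is a deposition model with Bernoulli stationary measures and a strictly concave speed.
\vskip .1cm

{\bf 4.} {\it What is not covered.} Continuous-time dynamics whose local speed is unbounded, such as those in \cite{BF} and \cite{T17}, fall outside (G1). Our results apply to them only when their speed is a locally uniform limit of multiples of speeds covered by Theorem \ref{main}, since \eqref{weak} passes to such limits. Also, the results concern the speed. They do not prove Wolf's prediction for the fluctuations.

\section{Preliminaries}\label{prelim}

The letter $C$ denotes constants which may change from line to line. Given a slope $\rho$, write $\tilde h(x)=h(x)-\rho\cdot x$, and define
$$\osc_n=\max_{x,y\in\V_n}\big(\tilde h(x)-\tilde h(y)\big),\qquad R_n=\log\sum_{x,y\in\V_n}e^{\tilde h(x)-\tilde h(y)}.$$
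Both are functions of the pattern on $Q_n$, and $\osc_n\leq R_n\leq\osc_n+C\log(n+1)$. By telescoping, each coordinate of $n^{-d}\sum_{z\in Q_n}\nabla h(z)-\rho$ is at most $\osc_n/n$ in absolute value.

\subsection{Entropy and typical patterns}
The functional $\f_n$ is bounded, continuous and convex. Subadditivity of entropy, averaged over the $n^d$ tilings of $\Z^d$ by grids of $n$-cubes, gives for every measure $\nu$ that
\begin{equation}\label{subadd}
\frac1{N^d}\sum_{z\in Q_N}\f_n(\tau_z\nu)\leq\f_N(\nu)+\frac{Cn}N.
\end{equation}
On shift-invariant measures, $\f_{2^j}$ increases to $\f$. Hence, $\f$ is lower semicontinuous.

We use two standard facts about $\Z^d$ shifts on a finite alphabet (cf. \cite{Keller}). First, the specific entropy of an invariant measure is the average of those of its ergodic components. Second, under an ergodic measure $\mu$, the variable $-n^{-d}\log\mu[\omega]$ converges in probability to the specific entropy. The first fact and \eqref{S} show that, for $\rho\in U$, almost all ergodic components of a measure in $\M_\rho$ belong to $\M_\rho$.

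For $\mu$ ergodic of slope $\rho$, and $\gamma>0$, let $T_n(\mu,\gamma)$ be the set of patterns $\omega$ on $Q_n$ such that
$$\osc_n(\omega)\leq\gamma n\quad\text{and}\quad\big|\log\mu[\omega]+H_n(\omega)-n^d\f(\mu)\big|\leq\gamma n^d.$$
The probability of this set tends to $1$. Indeed, by the ergodic theorem, averages of $\nabla h$ over macroscopic subcubes tend to $\rho$. As $h$ is uniformly Lipschitz, this gives $\osc_n/n\to0$ in probability. The second condition follows from the ergodic theorem and the second fact above. In particular, for large $n$,
\begin{equation}\label{typical}
\sum_{\omega\in T_n(\mu,\gamma)}e^{-H_n(\omega)}\geq e^{-n^d(\f(\mu)+2\gamma)}.
\end{equation}

\subsection{Gluing and pattern probabilities}

\begin{lem}[Gluing]\label{glue}
Let $\K\subset U$ be compact and convex. There is a constant $C_\K$ with the following property. Let $g:\R^d\to\R$ be Lipschitz with $\nabla g\in\K$ a.e., and let $W_j\subset\V$ be finitely many finite sets at mutual distances at least $C_\K(t+1)$. If $h_j$ are height functions with $|h_j-g|\leq t$ on $W_j$, then some height function agrees with $h_j$ on $W_j$ for every $j$.
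\end{lem}

\begin{proof}
Let $h=h_j$ on $W_j$. Note that $g(y)-g(x)=\rho\cdot(y-x)$ for some $\rho\in\K$ depending on $x,y$. For $x,y$ in different sets, \eqref{interior} gives
$$h(y)-h(x)\leq g(y)-g(x)+2t\leq D(x,y)-\kappa|y-x|+1/\kappa+2t\leq D(x,y),$$
if $C_\K$ is large. The bound $h(y)-h(x)\leq D(x,y)$ also holds within each set. Therefore, $y\mapsto\min_{x\in\cup W_j}\{h(x)+D(x,y)\}$ is a height function extending $h$.
\end{proof}

\begin{lem}\label{gibbs}
Let $\mu$ be an ergodic Gibbs measure of slope $\rho\in U$. There is a constant $C_0$ such that, uniformly over patterns $\omega$ on $Q_N$,
$$\big|\log\mu[\omega]+H_N(\omega)-N^d\sigma(\rho)\big|\leq C_0N^{d-1}\osc_N(\omega)+o(N^d).$$
Moreover, $\mu\in\M_\rho$.
\end{lem}

The proof is given in the Appendix. We will use the lemma as follows. Let $\Theta$ be a function of the pattern on $Q_N$, and $A$ a nonempty set of such patterns. Put $Z=\mu({\bf 1}_Ae^\Theta)$ and $\nu=Z^{-1}{\bf 1}_Ae^\Theta\mu$. Then $\log Z=\nu(\Theta)-\sum_\omega\nu[\omega]\log(\nu[\omega]/\mu[\omega])$, and so
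\begin{equation}\label{upper}
\log Z\leq\nu\big(\Theta+C_0N^{d-1}R_N\big)-N^d\big(\f_N(\nu)-\sigma(\rho)\big)+o(N^d).
\end{equation}

\subsection{A $1$-block estimate}
For $\rho\in U$ and a subgradient $\zeta\in\partial\sigma(\rho)$, define the excess free energy
$$e_n(\lambda;\rho,\zeta)=\f_n(\lambda)-\sigma(\rho)-\zeta\cdot(\s(\lambda)-\rho).$$
For invariant $\lambda$, define $e(\lambda;\rho,\zeta)$ in the same way, with $\f$ in place of $\f_n$. By \eqref{S},
\begin{equation}\label{excess}
e(\lambda;\rho,\zeta)\geq0,\quad\text{with equality exactly when }\lambda\in\M_\rho.
\end{equation}
A \emph{$k$-average} is a measure of the form $k^{-d}\sum_{y\in Q_k}\tau_y\nu$, where $\nu$ is any probability measure.

\begin{lem}\label{block}
Assume {\rm (G1)--(G3)}. Then $v$ is continuous on $U$. Moreover, for $\K\subset U$ compact and $\delta>0$, there is a constant $C_\delta$ with the following property. For every $\delta'>0$, there are $n$ and $k$ such that
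$$\big(|\lambda(b)-v(\rho)|-\delta\big)^+\leq C_\delta\big(e_n(\lambda;\rho,\zeta)+\delta'\big)$$
for all $k$-averages $\lambda$, all $\rho\in\K$, and all $\zeta\in\partial\sigma(\rho)$.
\end{lem}

\begin{proof}
If $\rho_j\to\rho\in U$, every limit point of $\mu_{\rho_j}$ lies in $\M_\rho$, by lower semicontinuity of $\f$ and continuity of $\sigma$. As $b$ is bounded, (G3) gives $v(\rho_j)\to v(\rho)$.

Let $b_*\leq b\leq b^*$ be the lower and upper semicontinuous envelopes of $b$. The function
$$\Delta(\lambda,\rho)=\max\{\lambda(b^*)-v(\rho),\,v(\rho)-\lambda(b_*)\}$$
is bounded and upper semicontinuous, and dominates $|\lambda(b)-v(\rho)|$. It vanishes when $\lambda\in\M_\rho$.

Let $X$ be the compact set of triples $(\lambda,\rho,\zeta)$, with $\lambda$ a probability measure, $\rho\in\K$ and $\zeta\in\partial\sigma(\rho)$. Let $X_0\subset X$ be the part where $\lambda$ is invariant. By \eqref{excess}, $e$ has a positive lower bound on the compact set $X_0\cap\{\Delta\geq\delta\}$. Hence, $(\Delta-\delta)^+\leq C_\delta e$ on $X_0$, for some $C_\delta>0$.

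Consider now the compact sets
$$Y_j=\big\{(\lambda,\rho,\zeta)\in X:(\Delta-\delta)^+\geq C_\delta(e_{2^j}+\delta')\big\}.$$
The sets $Y_j\cap X_0$ decrease and have empty intersection, so one of them is empty. Fix this $j$, and let $n=2^j$. Limit points of $k$-averages, as $k\uparrow\infty$, are invariant. Therefore, for large $k$, no triple in $Y_j$ has a $k$-average as its first entry.
\end{proof}

\section{Proof outline: The equation for the speed}\label{outline}

We prove Theorem \ref{main} from the following inequality, whose proof is in Section \ref{work_sect}. In the statement, `periodic' refers to a fixed full-rank lattice in $\R^d$, not necessarily $\Z^d$, and $\la\cdot\ra$ is the average over a period.

\begin{prop}[Work inequality]\label{work}
Assume {\rm (G1)--(G3)}. Let $\K\subset U$ be compact and convex, and let $\rho_0\in\K$. Suppose that
\begin{enumerate}[\rm (a)]
\item $g$ is Lipschitz, $g(x)-\rho_0\cdot x$ is periodic, and $\nabla g\in\K$ a.e.;
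\item $\zeta$ is a periodic measurable vector field with $\zeta\in\partial\sigma(\nabla g)$ a.e.;
\item $\xi$ is a periodic bounded vector field whose distributional divergence is bounded.
\end{enumerate}
Then, for each $\delta>0$,
$$-\la v(\nabla g)\dv\xi\ra\leq\delta\,\la|\dv\xi|\ra+C'_\delta\,\|\dv\xi\|_\infty\,\la|\xi-\zeta|\ra,$$
where $C'_\delta$ does not depend on $g$, $\zeta$ or $\xi$.
\end{prop}

One should think of $-\dv\xi$ as a force which holds the surface near the shape $g$.
\vskip .2cm

{\it Step 1.} We first describe the passage from one slope to another. For each $\rho\in U$, fix $\zeta_\rho\in\partial\sigma(\rho)$. Given distinct $\rho,\rho'\in U$, write $\rho_s=\rho+s(\rho'-\rho)$ and $\bar\sigma(s)=\sigma(\rho_s)$. Let
$$m_0=\zeta_\rho\cdot(\rho'-\rho),\qquad m_1=\zeta_{\rho'}\cdot(\rho'-\rho).$$
By strict convexity, for each $m\in[m_0,m_1]$ there is a unique $s(m)\in[0,1]$ with $m\in\partial\bar\sigma(s(m))$. By the chain rule for subdifferentials, there is $\zeta(m)\in\partial\sigma(\rho_{s(m)})$ with $\zeta(m)\cdot(\rho'-\rho)=m$. We take the one of least norm, which is measurable in $m$. Extend $(s(m),\zeta(m))$ by $(0,\zeta_\rho)$ for $m<m_0$, and by $(1,\zeta_{\rho'})$ for $m>m_1$.

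Define
$$I(\rho,\rho')=\int_{m_0}^{m_1}v(\rho_{s(m)})\,dm,$$
which is symmetric in $\rho$ and $\rho'$. Let also $\psi(t)=\int_{-\infty}^{t+m_*}s(m)dm$, where $m_*$ is chosen so that $\psi(t)-t^+$ has compact support.
\vskip .2cm

{\it Step 2.} Let $\rho_1,\rho_2,\rho_3\in U$ be the vertices of a nondegenerate triangle, and let $\rho_0=\sum_i\alpha_i\rho_i$, where $\alpha_i>0$ and $\sum_i\alpha_i=1$. In Steps 2 to 4, we prove the mean value property
\begin{equation}\label{four}
\sum_{i=1}^3\alpha_iI(\rho_0,\rho_i)=\sum_{1\leq i<j\leq3}\alpha_i\alpha_jI(\rho_i,\rho_j).
\end{equation}

Let $\Pi$ be the plane spanned by the vectors $p_i=\rho_i-\rho_0$. On $\Pi$, consider the pyramid
$$G(x)=\Big(\min_i(1+p_i\cdot x)\Big)^+.$$
Its base is a triangle, say of area $a$, with barycentric coordinates $\alpha_i(1+p_i\cdot x)$. Hence, the $i$th side of the base has length $2a\alpha_i|p_i|$. Here and below, edges and faces are projected to $\Pi$.

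The ridge between faces $i$ and $j$ is normal to $p_i-p_j$. Write its length as $w_{ij}|p_i-p_j|$. The outer normals of face $i$, weighted by the side lengths, sum to zero, so that $\sum_{j\neq i}w_{ij}(p_i-p_j)=2a\alpha_ip_i$. As $\sum_j\alpha_jp_j=0$, this gives $w_{ij}=2a\alpha_i\alpha_j$.

Repeat $G$ periodically in $\Pi$, with disjoint supports, and extend it to be constant in the directions orthogonal to $\Pi$. Set $g(x)=\rho_0\cdot x+G(x)$. This function has slopes $\rho_0,\ldots,\rho_3$. It is convex across the sides of the bases, and concave across the ridges. All vector fields below depend only on the coordinate in $\Pi$, and areas are measured in one period of $\Pi$.
\vskip .2cm

{\it Step 3.} We now round off the edges on a scale $\epsilon$. Suppose that an edge separates affine pieces $\ell$ and $\ell'$ of $g$, with slopes $\rho$ and $\rho'$, and let $u=\ell'-\ell$. Near the edge, $g=\ell+\varsigma(\varsigma u)^+$, where $\varsigma=1$ if the edge is convex and $\varsigma=-1$ if it is concave.

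Let $\chi\in[0,1]$ be a cutoff in the coordinate along the edge. We take it supported on the part of the edge at distance at least $\sqrt\epsilon$ from the endpoints, equal to $1$ where this distance is at least $2\sqrt\epsilon$, and with $|\nabla\chi|\leq C/\sqrt\epsilon$. With $\psi$ as in Step 1, add to $g$ the function
$$\varsigma\epsilon\,\chi\,\big[\psi(\varsigma u/\epsilon)-(\varsigma u/\epsilon)^+\big],$$
which is supported within $C\epsilon$ of the edge. For small $\epsilon$, these supports are disjoint for different edges. Call the resulting function $g_\epsilon$. Its gradient is within $C\sqrt\epsilon$ of the triangle $\rho_1\rho_2\rho_3$, and so lies in a fixed compact convex set $\K\subset U$.

Let $B_\epsilon$ be the closed set of points which are within $C\epsilon$ of an edge and within $3\sqrt\epsilon$ of a vertex. We define a field $\zeta_\epsilon\in\partial\sigma(\nabla g_\epsilon)$. On $B_\epsilon$, take the subgradient of least norm. Outside $B_\epsilon$, take $\zeta(m_*+\varsigma u/\epsilon)$ near each edge, and the constant $\zeta_{\rho_i}$ on the rest of the region of slope $\rho_i$.

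Near an edge, $\zeta_\epsilon$ depends only on $u$. Its divergence therefore involves only its component along $\nabla u=\rho'-\rho$. Outside $B_\epsilon$, we find that $\dv\zeta_\epsilon=\varsigma/\epsilon$ on the strips $\{m_0<m_*+\varsigma u/\epsilon<m_1\}$, and $\dv\zeta_\epsilon=0$ elsewhere. The strip along an edge $e$ contributes
\begin{equation}\label{strip}
\int v(\nabla g_\epsilon)\dv\zeta_\epsilon=\varsigma\,\frac{\text{length}(e)}{|\rho'-\rho|}\,I(\rho,\rho')+O(\sqrt\epsilon).
\end{equation}
\vskip .2cm

{\it Step 4.} It remains to smooth $\zeta_\epsilon$ near the vertices. Let $\beta$ be a smooth cutoff, equal to $1$ within $\epsilon$ of $B_\epsilon$, equal to $0$ beyond distance $2\epsilon$, and with $|\nabla\beta|\leq C/\epsilon$. Its support has area $O(\epsilon^{3/2})$. With $\theta_\epsilon$ a mollifier on scale $\epsilon$, set
$$\xi_\epsilon=\beta\,(\zeta_\epsilon*\theta_\epsilon)+(1-\beta)\zeta_\epsilon.$$
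Then,
$$\|\dv\xi_\epsilon\|_\infty\leq C/\epsilon,\qquad\la|\dv\xi_\epsilon|\ra\leq C,\qquad\la|\xi_\epsilon-\zeta_\epsilon|\ra\leq C\epsilon^{3/2}.$$
Also, the support of $\beta$ contributes $O(\sqrt\epsilon)$ to $\la v(\nabla g_\epsilon)\dv\xi_\epsilon\ra$.

Apply Proposition \ref{work} to $g_\epsilon,\zeta_\epsilon,\xi_\epsilon$, and let $\epsilon\downarrow0$ and then $\delta\downarrow0$. By \eqref{strip} and the lengths found in Step 2, the left side of \eqref{four} is at least the right side.

The inverted pyramid $-G(-x)$ has the same slopes and edge lengths, with convex and concave edges exchanged. It gives the opposite inequality, and \eqref{four} follows.
\vskip .2cm

{\it Step 5.} We now derive \eqref{weak}. Let $E$ be the convolution of the matrix measure $vD^2\sigma$ with an even mollifier $\theta$ of small support. It is smooth on a slightly smaller convex set than $U$.

For a.e. $y$, the function $\sigma$ is differentiable at $\rho+y$ and $\rho'+y$. For such $y$, $I(\rho+y,\rho'+y)$ is the integral of $v(\rho_s+y)$, over $0<s<1$, against the second derivative measure of $s\mapsto\sigma(\rho_s+y)$. These measures are the slices of $\partial^2_{\rho'-\rho}\sigma$ along parallel lines. Hence, by Fubini's theorem,
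$$\int\theta(y)I(\rho+y,\rho'+y)\,dy=\int_0^1E(\rho_s)[\rho'-\rho,\rho'-\rho]\,ds=:I_E(\rho,\rho').$$
Averaging \eqref{four} over translates shows that it holds with $I_E$ in place of $I$.

In the plane $\rho_0+\Pi$, let $T$ be the `tent' function which equals $1$ at $\rho_0$, vanishes outside the triangle, and is affine on each of the three subtriangles with vertex $\rho_0$. The cofactor matrix of $D^2T$ is a sum, over the six segments $[\rho_i,\rho_j]$, of measures
$$t_{ij}\,(\rho_i-\rho_j)\otimes(\rho_i-\rho_j)\,ds.$$
It is divergence-free, which means that $\sum_jt_{ij}(\rho_i-\rho_j)=0$ for each $i$. As in Step 2, these relations force $t_{0i}=-t\alpha_i$ and $t_{ij}=t\alpha_i\alpha_j$ for $i,j\geq1$. Here $t\neq0$, since $T$ is not affine.

Therefore, in orthonormal coordinates on the plane, \eqref{four} for $I_E$ states that
$$\int T\,\big(\partial_2^2E_{11}+\partial_1^2E_{22}-2\partial_1\partial_2E_{12}\big)=0.$$
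Shrinking the triangle, we see that the expression in parentheses vanishes. Removing the mollifier gives \eqref{weak} for orthonormal $p,q$. The general case follows, because a linear change of the pair $(p,q)$ multiplies the left side of \eqref{weak} by the squared determinant.

Finally, if $v$ is $C^2$ or $\sigma$ is $C^\infty$, we may expand \eqref{weak} by the product rule. The terms with third and fourth derivatives of $\sigma$ cancel, and \eqref{strong} remains. Since continuity of $v$ was shown in Lemma \ref{block}, Theorem \ref{main} is proved. \qed

\section{Work inequality: Proof of Proposition \ref{work}}\label{work_sect}

By mollification, we may take $\xi$ smooth. Fix $\delta'>0$, and let $n,k$ be given by Lemma \ref{block}. There are two further scales: the force varies on scale $M$, and acts in a box of side $N$. In this section, $o(1)$ denotes a quantity which vanishes as $N\uparrow\infty$ and then $M\uparrow\infty$.

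Let $\mu=\mu_{\rho_0}$, and take $R_N$ and $C_0$ with respect to this measure. Define
$$F=\sum_{z\in Q_N}\xi(z/M)\cdot\nabla h(z),\qquad\Theta=F-C_0N^{d-1}R_N,$$
and let $Z=\mu(e^\Theta)$ and $\nu=Z^{-1}e^\Theta\mu$. The term with $R_N$ cancels the error in Lemma \ref{gibbs}.

For $x\in[0,N)^d$, let $\lambda_x=k^{-d}\sum_{y\in Q_k}\tau_{\lfloor x\rfloor+y}\nu$. We write ${\rm Av}$ for the Lebesgue average over such $x$, with the fields $\nabla g$, $\zeta$, $\xi$, $\dv\xi$ evaluated at $x/M$. For a bounded periodic function, this average tends to $\la\cdot\ra$ as $N\uparrow\infty$.
\vskip .2cm

{\it Step 1.} This is the only step which uses stationarity. By Jensen's inequality and $\mu P=\mu$,
$$\nu(P\Theta-\Theta)\leq\log\nu\big(e^{-\Theta}Pe^\Theta\big)=\log\frac{\mu(Pe^\Theta)}Z=0.$$
By (G1),
$$|PR_N-R_N|\leq2E_h\max_{x\in\V_N}|h'(x)-h(x)|\leq CN^{d/(d+1)}.$$
Also, summation by parts gives
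$$PF-F=-\frac1M\sum_{z\in Q_N}\dv\xi(z/M)\,b(\tau_z\eta)+O\big(N^dM^{-2}+N^{d-1}\big).$$
We combine these displays and multiply by $M/N^d$. As $\dv\xi$ is Lipschitz, we obtain
\begin{equation}\label{w1}
-{\rm Av}\big[\lambda_x(b)\dv\xi\big]\leq o(1).
\end{equation}
\vskip .2cm

{\it Step 2.} We claim that
\begin{equation}\label{w2}
N^{-d}\log Z\geq\sigma(\rho_0)+\la\xi\cdot\nabla g-\sigma(\nabla g)\ra-o(1).
\end{equation}
Fix $\gamma>0$ and a finite $\gamma$-net of $\K$. Choose $l\geq1/\gamma$ so that \eqref{typical} holds on $Q_l$ for each $\mu_\rho$ with $\rho$ in the net. Place translates of $\V_l$ in a regular grid inside $\V_N$, separated by corridors of width of order $\gamma l$. We call these translates blocks.

Let $g_M(x)=Mg(x/M)$. Say that a block is good if, for some $\rho$ in the net, the mean of $|\nabla g_M-\rho|$ over its cube is at most $2\gamma$, and $g_M(x)-\rho\cdot x$ oscillates there by at most $2d\gamma(l+r)$. The fraction of blocks which are not good is $o(1)$. Indeed, by continuity of translations in $L^1$, the mean oscillation of $\nabla g_M$ on a block, averaged over the blocks, is $o(1)$. Moreover, a uniformly Lipschitz function whose gradient is nearly constant in $L^1$ on a cube is uniformly close there to an affine function.

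In each good block, put an arbitrary pattern from $T_l(\mu_\rho,\gamma)$, with an integer constant added so that it lies within $C\gamma l$ of $g_M$. In each other block, prescribe the height $\lfloor g_M\rfloor$ at one point. If the corridor width is a large enough multiple of $\gamma l$, Lemma \ref{glue} extends these data to a pattern $\omega$ on $Q_N$. Different choices give different patterns.

Each such $\omega$ stays within $Cl$ of $g_M$, and so $R_N(\omega)\leq C(M+l+\log N)$. On a good block, the mean of $\nabla h$ is $\rho+O(\gamma)$. The corridors occupy a fraction $O(\gamma)$ of the volume. Hence,
$$N^{-d}F(\omega)\geq\la\xi\cdot\nabla g\ra-C\gamma-o(1).$$
Since $\f(\mu_\rho)=\sigma(\rho)$, and $\sigma$ is Lipschitz on $\K$, summing over the choices with \eqref{typical} gives
$$N^{-d}\log\sum_\omega e^{-H_N(\omega)}\geq-\la\sigma(\nabla g)\ra-C\gamma-o(1).$$
The lower bound on $\mu[\omega]$ in Lemma \ref{gibbs} now yields \eqref{w2} with an extra error $C\gamma$. As $\gamma$ is arbitrary, the claim follows.
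\vskip .2cm

{\it Step 3.} We next bound the excess free energy. Comparing \eqref{w2} with \eqref{upper}, we have
$$\f_N(\nu)-N^{-d}\nu(F)\leq\la\sigma(\nabla g)-\xi\cdot\nabla g\ra+o(1).$$
By convexity of $\f_n$ and \eqref{subadd}, ${\rm Av}\,\f_n(\lambda_x)\leq\f_N(\nu)+o(1)$. By smoothness of $\xi$, we also have $N^{-d}\nu(F)={\rm Av}[\xi\cdot\s(\lambda_x)]+o(1)$. Thus,
$${\rm Av}\big[\f_n(\lambda_x)-\sigma(\nabla g)-\xi\cdot(\s(\lambda_x)-\nabla g)\big]\leq o(1).$$
Slopes are bounded by a constant depending only on the constraints. Replacing $\xi$ by $\zeta$, we therefore get
\begin{equation}\label{w3}
{\rm Av}\,e_n(\lambda_x;\nabla g,\zeta)\leq C\la|\xi-\zeta|\ra+o(1),
\end{equation}
where $C$ does not depend on $g$, $\zeta$ or $\xi$.
\vskip .2cm

{\it Step 4.} Each $\lambda_x$ is a $k$-average. By Lemma \ref{block} and \eqref{w3},
\begin{align*}
{\rm Av}\big[|\dv\xi|\,|\lambda_x(b)-v(\nabla g)|\big]
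&\leq\delta\,{\rm Av}|\dv\xi|+\|\dv\xi\|_\infty\,{\rm Av}\big(|\lambda_x(b)-v(\nabla g)|-\delta\big)^+\\
&\leq\delta\la|\dv\xi|\ra+C_\delta\|\dv\xi\|_\infty\big(C\la|\xi-\zeta|\ra+\delta'\big)+o(1).
\end{align*}
Insert this bound in \eqref{w1}. Letting $N\uparrow\infty$, $M\uparrow\infty$ and $\delta'\downarrow0$, in this order, proves the proposition. \qed

\section{Sign and rigidity: Proof of Theorem \ref{sign}}\label{sign_sect}

Let $\mathfrak m=\operatorname{tr}D^2\sigma$. By \eqref{S}, this measure charges every nonempty open subset of $U$. The matrix measure $\mathcal A=\mathfrak m\,{\rm Id}-D^2\sigma$ is nonnegative definite and divergence-free, with trace $(d-1)\mathfrak m$. Summing \eqref{weak} over pairs of coordinate vectors, we obtain
\begin{equation}\label{trace}
\int v\,D^2\varphi:\mathcal A=0\quad\text{for }\varphi\in C_c^\infty(U).
\end{equation}
The same identity holds for affine functions in place of $v$.
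\vskip .2cm

{\it Step 1.} We prove (i). Suppose that $v$ or $-v$ is strictly convex on a ball. Subtracting an affine function, we get a convex solution $w$ of \eqref{trace} on the ball, for which $\{w\leq0\}$ is compact and $\{w<0\}$ is nonempty. Its mollifications $w_\epsilon\geq w$ are convex. As $\mathcal A$ is divergence-free,
$$\int\varphi\,D^2w_\epsilon:\mathcal A=\int w_\epsilon\,D^2\varphi:\mathcal A\to0$$
for test functions $\varphi$ on the ball. Hence, the mass of the nonnegative measure $D^2w_\epsilon:\mathcal A$ on $\{w\leq 0\}$ tends to zero.

Let $\chi$ be smooth and nonincreasing, and vanish exactly on $[0,\infty)$. Integration by parts gives
$$\int|\chi'(w_\epsilon)|\,\mathcal A[\nabla w_\epsilon,\nabla w_\epsilon]=\int\chi(w_\epsilon)\,D^2w_\epsilon:\mathcal A\to0.$$
Integrating by parts again, with $\rho$ denoting the position vector, and using the Cauchy-Schwarz inequality, we find
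$$(d-1)\int\chi(w_\epsilon)\,d\mathfrak m=\int|\chi'(w_\epsilon)|\,\mathcal A[\nabla w_\epsilon,\rho]\to0.$$
Thus $\mathfrak m(\{w<0\})=0$, a contradiction.
\vskip .2cm

{\it Step 2.} Where $\sigma$ is smooth and $D^2\sigma>0$, equation \eqref{trace} is the elliptic equation $\mathcal A:D^2v=0$. Its distributional solutions are smooth, and are real analytic when $\sigma$ is. This gives the regularity statements in (ii) and (iii).

Let now $d=2$, in the setting of (ii). Since $\mathcal A$ is positive definite, $\det D^2v<0$ wherever $D^2v\neq0$. Suppose $v$ is not affine, and that $D^2v(\rho)=0$. The first nonzero term of degree $j\geq3$ in the Taylor series at $\rho$ solves the equation with coefficients frozen at $\rho$. After a linear change of variables, it has the form ${\rm Re}(az^j)$, whose Hessian has norm a positive multiple of $|z|^{j-2}$. Hence, $\rho$ is an isolated zero of $D^2v$, which proves (ii).
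\vskip .2cm

{\it Step 3.} We prove (iii). Let $B=D^2v$ on $U'$, and write $D^2\sigma=S\,\mathfrak m$, where $S\geq0$ has trace $1$. By \eqref{strong}, at $\mathfrak m$-a.e. point,
\begin{equation}\label{algebra}
S[p,p]B[q,q]+S[q,q]B[p,p]-2S[p,q]B[p,q]=0\quad\text{for all }p,q.
\end{equation}
At such a point, $S$ vanishes on every plane on which $B$ is definite. If $B$ were invertible, then, as $d\geq3$, these planes would form a nonempty open set, and $S$ would be zero. So $B$ is singular $\mathfrak m$-a.e. By continuity, it is singular on all of $U'$.

Suppose $B$ is not identically zero. Then there is a ball on which its rank is constant and lies between $1$ and $d-1$. By the rank theorem for the $C^1$ map $\nabla v$, there is a $C^1$ diffeomorphism $\Psi$, from a cube onto an open part of this ball, such that $\partial_1\Psi\in\ker B$.

Where $B\neq0$, equation \eqref{algebra} shows that $Bp=0$ implies $S[p,p]=0$, and hence $Sp=0$. Thus, the derivative of the locally $BV$ function $\nabla\sigma$ along the field $\partial_1\Psi$ vanishes. Changing variables, we get $\partial_1(\nabla\sigma\circ\Psi)=0$ in the sense of distributions. Then $\nabla\sigma$ takes the same value at two distinct points of $U$, contrary to \eqref{S}. Hence $B\equiv0$. \qed

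\section{Continuous time: Proof of Theorem \ref{zero}}\label{zero_sect}

The hard constraints allow one to pin the surface at a point, by means of an event which is destroyed only at a bounded rate. When $d\geq2$, a sparse array of pins can bear an arbitrarily large force, at a small cost in free energy per unit volume. A nonzero speed would then do more work than the destruction rate permits.
\vskip .2cm

{\it Step 1.} Take $x_-,x_+\in\V$ far apart, and a path from $x_-$ to $x_+$ which attains $D(x_-,x_+)$. Choose a vertex $w$ on this path, whose distance to both ends exceeds the diameters of the supports of all $\phi\in\mathcal F$. After a shift, the three points have nonnegative coordinates. The event
$$A_0=\{h(x_+)-h(x_-)=D(x_-,x_+)\}$$
is nonempty, since it contains $D(x_-,\cdot)$. On $A_0$, every constraint along the path is an equality, and so $h(w)=h(x_-)+D(x_-,w)$. A move whose support contains $w$ leaves $h(x_\pm)$ unchanged. Therefore, on $A_0$, no allowed move changes $h(w)$.
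\vskip .2cm

{\it Step 2.} Fix $K\in\R$ and $\zeta\in\partial\sigma(\rho)$. Let $M$ be large, let $N$ be a multiple of $M$, and put $\mathcal Z=M\Z^d\cap Q_N$. Let $\bar h_z$ be the mean of $h$ over $\V\cap(z+[0,M)^d)$. Define
$$A=\bigcap_{z\in\mathcal Z}\tau_z^{-1}A_0,\qquad F=K\sum_{z\in\mathcal Z}\big(\bar h_z-h(w+z)\big),\qquad\Theta=F-(C_0+\|\zeta\|_1)N^{d-1}R_N.$$
Note that $|F|\leq C|K|M^{1-d}N^d$. In this section, constants do not depend on $K$, $M$ or $N$.

Let $Z=\mu({\bf 1}_Ae^\Theta)$ and $\nu=Z^{-1}{\bf 1}_Ae^\Theta\mu$. Let $\lambda_{K,M}$ be a limit point, as $N\uparrow\infty$, of $N^{-d}\sum_{y\in Q_N}\tau_y\nu$. It is shift-invariant.

To bound $Z$ from below, fix a small $\gamma>0$, and take $M$ large depending on $\gamma$. For each $z\in\mathcal Z$, prescribe heights at $x_\pm+z$ which realize $\tau_z^{-1}A_0$, within a constant of the plane $\rho\cdot x$. In a central subcube of $z+Q_M$, of side $l=\lfloor(1-C\gamma)M\rfloor$, put any pattern from $T_l(\mu,\gamma)$, within $\gamma M+1$ of this plane. By Lemma \ref{glue}, these data extend to a pattern in $A$ with $\osc_N\leq CM$. Lemma \ref{gibbs} and \eqref{typical} give
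$$\liminf_{N\uparrow\infty}N^{-d}\log Z\geq-C\gamma-C|K|M^{1-d}.$$

We compare this with \eqref{upper}. The term $\|\zeta\|_1R_N/N$ bounds $|\zeta\cdot(N^{-d}\sum_{Q_N}\nabla h-\rho)|$. Using \eqref{subadd} and convexity of $\f_n$, and then taking the supremum over $n$, we get
$$e(\lambda_{K,M};\rho,\zeta)\leq C\gamma+C|K|M^{1-d}.$$
As $d\geq2$ and $\gamma$ is arbitrary, \eqref{excess} and lower semicontinuity show that every limit point $\lambda_K$ of $\lambda_{K,M}$, as $M\uparrow\infty$, belongs to $\M_\rho$.
\vskip .2cm

{\it Step 3.} We now use stationarity, in the form $\mu(L({\bf 1}_Ae^\Theta))=0$. Moves which enter $A$ contribute nonnegative terms, which we drop. Using $e^t-1\geq t$ for the moves which stay in $A$, we obtain
\begin{equation}\label{balance}
\nu\Big(\sum_{\text{moves staying in }A}\text{rate}\cdot\Delta\Theta\Big)\leq\nu\Big(\sum_{\text{moves leaving }A}\text{rate}\Big),
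\end{equation}
where $\Delta$ denotes the change under the move.

A move which leaves $A$ changes the height at one of the points $x_\pm+z$. The total rate of such moves is thus at most $C(N/M)^d$. By Step 1, on $A$, every allowed move has $|\Delta F|\leq C|K|M^{-d}$, and
$$LF=KM^{-d}\sum_{y\in Q_N}b\circ\tau_y.$$
Finally, a move changes $\log\sum_{x\in\V_N}e^{\pm\tilde h(x)}$ by at most a constant times the share of the affected sites in this sum. Hence, the sum of $|\Delta R_N|$ over all moves is bounded.

Inserting these estimates in \eqref{balance}, and dividing by $(N/M)^d$, gives
$$\frac K{N^d}\sum_{y\in Q_N}\nu(b\circ\tau_y)\leq C\big(1+|K|M^{-d}\big)+\frac{CM^d}N.$$
Since $b$ is continuous, $K\lambda_K(b)\leq C$ for every $K\in\R$.

Letting $K\to\pm\infty$, we find in the compact set $\M_\rho$ a measure of nonpositive speed and a measure of nonnegative speed. A convex combination has speed zero. The last statement of the theorem follows, as $\mu\in\M_\rho$. \qed

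\subsection{Proof of Corollary \ref{deposition}}
Suppose such a measure, of slope $\rho$, is stationary. By Theorem \ref{zero}, some $\lambda\in\M_\rho$ has speed zero. As $b\geq0$, we may pass to an ergodic component, which also lies in $\M_\rho$. Under this measure, almost surely, no height can be raised.

Then every $y\in\V$ has a neighbor $x$ with $h(y)=h(x)+c(x,y)$. Start from a point $y$ near the center of $\V_n$, and follow such neighbors. No vertex is repeated, since the sum of $c$ around a cycle is positive. We therefore reach a point $x\in\V_n$ with $|y-x|\geq n/3$ and $h(y)-h(x)\geq D(x,y)$. By \eqref{interior}, $\osc_n\geq\kappa n/3-1/\kappa$ almost surely for large $n$. This contradicts the fact that $\osc_n/n\to0$ in probability. \qed

\appendix
\section{Proof of Lemma \ref{gibbs}}

The \emph{rim} of $\V_N$ is the set of its points within distance $r$ of the boundary of $[0,N-1+r]^d$. Heights at the other points of $\V_N$ affect only symbols in $Q_N$ and constraints inside $\V_N$. By the Gibbs property,
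\begin{equation}\label{swap}
\mu[\omega]e^{H_N(\omega)}\ \text{ depends only on the heights of $\omega$ on the rim, modulo a constant.}
\end{equation}
Fix a small $\gamma>0$, and let $N$ be large. For a pattern $\omega$ on $Q_N$, put $m=\lceil C_1(\osc_N(\omega)+\gamma N)\rceil$, and note that $m\leq CN$. For $C_1$ large, independently of $\gamma$, Lemma \ref{glue} with $g(x)=\rho\cdot x$ allows the two constructions below.
\vskip .2cm

{\it Step 1.} Let $N'=N+2m$, and choose one pattern $\omega'\in T_{N'}(\mu,\gamma)$. Glue the rim of $\omega'$ to a centered copy of $\omega$, to get a pattern $\tilde\omega$ on $Q_{N'}$. By shift invariance and \eqref{swap},
$$\mu[\omega]\geq\mu[\tilde\omega]=\mu[\omega']e^{H_{N'}(\omega')-H_{N'}(\tilde\omega)}\geq\exp\big\{N^d\f(\mu)-H_N(\omega)-CmN^{d-1}\big\}.$$
\vskip .2cm

{\it Step 2.} We show the matching bound $\log\mu[\omega]\leq N^d\f(\mu)-H_N(\omega)+CmN^{d-1}$. It is trivial if $m>N/4$. Otherwise, let $N''=N-2m$. Glue the rim of $\omega$ to a centered copy of each $\omega''\in T_{N''}(\mu,\gamma)$. The resulting patterns $\tilde\omega$ on $Q_N$ are distinct. By \eqref{swap} and \eqref{typical},
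$$1\geq\sum_{\tilde\omega}\mu[\tilde\omega]=\mu[\omega]e^{H_N(\omega)}\sum_{\tilde\omega}e^{-H_N(\tilde\omega)}\geq\mu[\omega]\exp\big\{H_N(\omega)-N^d\f(\mu)-CmN^{d-1}\big\}.$$
As $\gamma$ is arbitrary, Steps 1 and 2 prove the estimate of the lemma, with $\f(\mu)$ in place of $\sigma(\rho)$.
\vskip .2cm

{\it Step 3.} Let $\lambda\in\M_\rho$ be ergodic, so that $\lambda(\osc_N)=o(N)$. By nonnegativity of relative entropy and the estimate just proved,
$$0\leq\sum_\omega\lambda[\omega]\log\frac{\lambda[\omega]}{\mu[\omega]}\leq N^d\big(\f_N(\lambda)-\f(\mu)\big)+o(N^d).$$
Hence, $\f(\mu)\leq\f(\lambda)=\sigma(\rho)$. This shows that $\mu\in\M_\rho$, and completes the proof. \qed

\end{document}
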